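# Curvature-cubed terms in D-brane and orientifold actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complete gravitational couplings of order $\zeta(3)\alpha'^3$ in the disk-level action of a totally geodesic D$p$-brane, for any Ricci-flat ambient geometry and any normal bundle. This carries the curvature-squared action of Bachas, Bain and Green to the next order. The two-graviton amplitude leaves forty cubic invariants undetermined. We show that the masses of holomorphic branes fix all but two of them, and we obtain these two from T-duality and from a disk amplitude in a plane wave. As a check, the action of a special Lagrangian brane comes out uncorrected, through a cancellation against the four-loop deformation of the background. The same expression gives the full gravitational action of orientifold planes at this order.

## 1. Introduction

Below the string scale a D$p$-brane is described by a Dirac–Born–Infeld (DBI) action and a Wess–Zumino action, and both are corrected in a curved space-time. The first corrections to the DBI part were found by Bachas, Bain and Green [1]. For a totally geodesic world-volume $Y$ in a Ricci-flat background they are proportional to

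$$
K(R,R)=R_{\alpha\beta\gamma\delta}R_{\alpha\beta\gamma\delta}-2\hat R_{\alpha\beta}\hat R_{\alpha\beta}-R_{\alpha\beta ab}R_{\alpha\beta ab}+2\hat R_{ab}\hat R_{ab}.\tag{1.1}
$$

The indices $\alpha,\beta,\dots$ are tangent, $a,b,\dots$ are normal, and $\mu,\nu,\dots$ run over both. Repeated indices are contracted with the metric, and $\hat R_{\mu\nu}=R_{\alpha\mu\alpha\nu}$. Further conventions are in appendix A.

The order $\alpha'^2$ has since been studied thoroughly. The ambiguities for non-geodesic embeddings were settled in [2], world-volume flux was included in [3], and other NS-NS couplings of D-branes and O-planes were obtained from T-duality [4]. The bosonic D3-brane action at this order is now known through four fields [5].

Less is known at order $\alpha'^3$. The two-graviton amplitude [6] gives linearized $(\nabla R)^2$ vertices, which were discussed for the D3-brane in [7, 8]. The three-closed-string disk amplitude and its low-energy expansion were computed in [9]. The Gamma class gives the integrated correction to the mass of a holomorphic brane [10, 11]. To our knowledge the nonlinear lagrangian has not been found. We will show that it is

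$$
\mathcal L^{(p)}=T_{(p)}e^{-\phi}\sqrt g\,\Big[1-\frac{\zeta(2)\alpha'^2}{8}K(R,R)+\frac{\zeta(3)\alpha'^3}{16}L_6+O(\alpha'^4)\Big],\tag{1.2}
$$

where $L_6=\mathcal D+\mathcal P_1+\mathcal P_2+Q$ and

$$
\begin{aligned}
\mathcal D={}&2(\nabla_\alpha R_{\alpha\beta\gamma\delta})^2-2(\nabla_\alpha\hat R_{\beta\gamma})^2-2(\nabla_\alpha R_{\alpha\beta ab})^2+2(\nabla_\alpha\hat R_{ab})^2\\
&+(\nabla_cR_{\alpha\beta ab})^2-2(\nabla_cR_{\alpha a\alpha b})^2,\\[3pt]
\mathcal P_1={}&-\tfrac83\hat R_{\mu\nu}\hat R_{\nu\lambda}\hat R_{\lambda\mu}+4\hat R_{\mu\nu}R_{\alpha\beta\mu\lambda}R_{\alpha\beta\nu\lambda}-\tfrac{16}3({\rm tr}_T+{\rm tr}_N)\,\mathsf F^2\mathsf S,\\[3pt]
\mathcal P_2={}&-\tfrac43{\rm tr}_N\,\mathsf M(\mathsf M-\mathsf F)(\mathsf M-2\mathsf F)-4\,{\rm tr}_N(\mathsf M+\mathsf F)\mathsf C+\hat R_{ab}\,(6\tilde{\mathsf C}-4\mathsf C)_{\alpha a,\alpha b},\\[3pt]
Q={}&\tfrac1{12}\big(R_{\mu\nu\rho\sigma}R_{\rho\sigma\kappa\lambda}R_{\kappa\lambda\mu\nu}-2R_{\mu\rho\nu\sigma}R_{\rho\kappa\sigma\lambda}R_{\kappa\mu\lambda\nu}\big).
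\end{aligned}\tag{1.3}
$$

We have arranged the curvature into symmetric matrices whose rows and columns are index pairs:

$$
\begin{gathered}
\mathsf M_{\alpha\mu,\beta\nu}=R_{\alpha\mu\beta\nu},\qquad \mathsf F_{\alpha\mu,\beta\nu}=R_{\alpha\beta\mu\nu},\qquad \mathsf S=\mathsf M-\tfrac12\mathsf F,\\
\mathsf C_{\alpha a,\beta b}=R_{\alpha cad}R_{\beta cbd},\qquad \tilde{\mathsf C}_{\alpha a,\beta b}=R_{\alpha acd}R_{\beta bcd}.
\end{gathered}\tag{1.4}
$$

The traces ${\rm tr}_T$ and ${\rm tr}_N$ run over the blocks in which $\mu,\nu$ are both tangent or both normal.

The result holds up to total derivatives and requires no supersymmetry of the background. As in [1], the dilaton is constant at leading order, and there is no $B$-field, gauge flux or Ramond–Ramond field strength.

In section 2 we specify the choice of fields and impose the two-graviton amplitude and the BPS mass formula. This follows the strategy of [1], where a D4-brane on K3 fixed the one coefficient missed by the amplitude. Holomorphic configurations were used in a similar way for the non-abelian action in [12]. Here exactly two coefficients survive, as we prove in appendix B, and they are computed in section 3. In section 4 we test the answer on special Lagrangian branes and extend it to O-planes. Section 5 contains comments, including a partial result for non-geodesic embeddings.

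## 2. Disk-level six-derivative terms

Let $L$ be the true coefficient of $\zeta(3)\alpha'^3/16$ in (1.2). Our aim is to show that $L\simeq L_6$, where $\simeq$ means equality up to a total derivative along $Y$.

Tree-level NS-NS amplitudes do not depend explicitly on the number of Neumann or Dirichlet directions. Hence $L$ is a universal polynomial, defined by the $\mathcal N=(1,1)$ sigma model, and we may determine it on targets of any dimension. The corrections to the action displace the brane by $O(\alpha'^2)$. Since the leading action is stationary, this matters only at order $\alpha'^4$.

### 2.1 The choice of fields

The bulk action is itself corrected at order $\alpha'^3$, so we must say which metric and dilaton appear in (1.2). We use those of the standard string-frame action [13]

$$
\frac1{2\kappa^2}\int\sqrt G\,e^{-2\phi}\Big[R+4(\partial\phi)^2+\frac{\zeta(3)\alpha'^3}{3\cdot2^{11}}\big(t_8t_8+\tfrac18\epsilon_{10}\epsilon_{10}\big)R^4\Big].\tag{2.1}
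$$

We need two of its properties. First, the correction has no vertex with fewer than four legs. Its quartic vertex is $t_8t_8R^4$, because the Euler term is a total derivative at that order.

Second, around a Ricci-flat Kähler metric with complex structure $J$ the field equations are

$$
R_{\mu\nu}+2\nabla_\mu\nabla_\nu\phi=-\frac{\zeta(3)\alpha'^3}{8}J_\mu{}^\rho J_\nu{}^\sigma\nabla_\rho\nabla_\sigma Q,\qquad R+4\nabla^2\phi=0 .\tag{2.2}
$$

These are the four-loop sigma-model equations, whose form does not depend on the dimension [14]. The normalization of the source can be read from eq. (2.19) of [15]. They are solved by a metric in the same Kähler class, with

$$
\phi=\phi_0+\frac{\zeta(3)\alpha'^3}{16}Q,\qquad \det G_{i\bar j}=|\Upsilon|^2\Big(1+\frac{\zeta(3)\alpha'^3}{4}Q\Big),\tag{2.3}
$$

where $\Upsilon$ is the holomorphic volume form.

### 2.2 The two-graviton amplitude

Let $D$ be $+1$ on tangent and $-1$ on normal directions. For gravitons of momenta $p_1,p_2$ define

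$$
s=\tfrac{\alpha'}2\,p_1\!\cdot\! Dp_1,\qquad t=\tfrac{\alpha'}2\,p_1\!\cdot\! p_2,\qquad u=\tfrac{\alpha'}2\,p_1\!\cdot\! Dp_2,\qquad s+t+u=0 .
$$

The disk amplitude [6] is a kinematic factor times

$$
f(s,t)=\frac{\Gamma(s)\Gamma(t)}{\Gamma(1+s+t)}=\frac1{st}-\zeta(2)-\zeta(3)\,u+\dots\tag{2.4}
$$

By [1], the term $-\zeta(2)$ is reproduced by the $K(R,R)$ term of (1.2). The factor $-u$ inserts $\frac{\alpha'}2D^{\mu\nu}\partial_\mu\otimes\partial_\nu$, and there is no exchange diagram at this order. At quadratic order we therefore have

$$
L\simeq K(\nabla_\alpha R,\nabla_\alpha R)-K(\nabla_cR,\nabla_cR)\simeq\mathcal D .\tag{2.5}
$$

The last step uses the Bianchi identity in the form $(\nabla_\gamma R_{\alpha\beta\mu\nu})^2\simeq2(\nabla_\alpha R_{\alpha\beta\mu\nu})^2+O(R^3)$, for $\mu,\nu$ both tangent or both normal.

It follows (appendix B.1) that $L-\mathcal D$ is equivalent to a cubic polynomial in the undifferentiated curvature. There are forty such invariants.

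### 2.3 Holomorphic branes

Let $Y$ be a compact holomorphic brane of complex dimension $n$ in a Calabi–Yau background with Kähler form $\omega$. Its action is the modulus of its central charge [16]. To all orders in $\alpha'$ perturbation theory this is [10, 11]

$$
\int_Y\mathcal L=T\,e^{-\phi_0}(2\pi\alpha')^n\int_Ye^{\omega/2\pi\alpha'}\,\frac{\prod_i\Gamma(1+x_i)}{\prod_a\Gamma(1-y_a)},\tag{2.6}
$$

where $x_i$ and $y_a$ are the Chern roots of the tangent and normal bundles. We take (2.6) as an input. Perturbation theory on the disk sees only the Taylor series of the metric around $Y$, so we may apply it to the local Calabi–Yau spaces of appendix A.

Use a unitary frame with $G_{i\bar j}=\delta_{ij}$ and set $\mathcal R_{i\bar jk\bar l}=-R_{i\bar jk\bar l}$. Regard $\mathcal R_{\alpha\bar\beta}$ as a matrix in its last two indices. Then $\rho=\mathcal R_{\alpha\bar\alpha}$ is the hermitian form of $\hat R$. Define

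$$
I_+={\rm tr}\,\mathcal R_{\alpha\bar\beta}\mathcal R_{\beta\bar\gamma}\mathcal R_{\gamma\bar\alpha},\qquad I_-={\rm tr}\,\mathcal R_{\alpha\bar\beta}\mathcal R_{\gamma\bar\alpha}\mathcal R_{\beta\bar\gamma}.
$$

Since $\sum x_i+\sum y_a=0$, the ratio of Gamma functions is

$$
1+\tfrac12\zeta(2)\Big(\sum x_i^2-\sum y_a^2\Big)-\tfrac13\zeta(3)\Big(\sum x_i^3+\sum y_a^3\Big)+\dots
$$

The $\zeta(2)$ term reproduces (1.1). In the $\zeta(3)$ term, the wedge product with $\omega^{n-3}/(n-3)!$ gives a signed sum over the six contractions of the form indices. Including the dilaton shift (2.3), we find the constraint

$$
\int_Y(L-Q)=-\frac{16}3\int_Y\big[{\rm tr}\rho^3-3\,{\rm tr}\,\rho\,\mathcal R_{\alpha\bar\beta}\mathcal R_{\beta\bar\alpha}+I_++I_-\big],\tag{2.7}
$$

with the traces taken over both bundles. We now verify that $L_6$ satisfies it.

On index pairs of equal holomorphic type, $\mathsf M=0$, so $\mathsf S=-\frac12\mathsf F$. These pairs contribute $-2I_+$ to ${\rm tr}\,\mathsf F^3$. Pairs of opposite type contribute $2I_-$, and on them $\mathsf S=\frac12\mathsf F+\mathsf U$. Here $\mathsf U$ consists of the components $R_{\alpha\bar k\beta\bar l}$ and their conjugates, and it exchanges the two kinds of mixed pairs. With $W={\rm tr}\,\mathsf{FU}^2$, we have in either block

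$$
\begin{aligned}
{\rm tr}\,\mathsf F^3&=2(I_--I_+),&{\rm tr}\,\mathsf F^2\mathsf S&=I_++I_-,\\
{\rm tr}\,\mathsf F\mathsf S^2&=\tfrac12(I_--I_+)+W,\quad&{\rm tr}\,\mathsf S^3&=\tfrac14(I_++I_-)+\tfrac32W.
\end{aligned}\tag{2.8}
$$

The first two invariants in $\mathcal P_1$ equal $2\,{\rm tr}\rho^3$ and $4\,{\rm tr}\,\rho\,\mathcal R_{\alpha\bar\beta}\mathcal R_{\beta\bar\alpha}$. Thus $\mathcal P_1$ alone gives the right-hand side of (2.7). Equations (2.8) also show that

$$
Z_1={\rm tr}_N\,\mathsf M(\mathsf M-\mathsf F)(\mathsf M-2\mathsf F)={\rm tr}_N\big(\mathsf S^3-\tfrac32\mathsf F\mathsf S^2-\tfrac14\mathsf F^2\mathsf S+\tfrac38\mathsf F^3\big)\tag{2.9}
$$

vanishes on holomorphic branes.

Next consider $\mathcal D$. The Kähler Bianchi identity gives $\nabla_\alpha\mathcal R_{\beta\bar\alpha}=\nabla_\beta\rho$, so its first four terms cancel in pairs. For the last two, set $\mathcal C_{\bar\alpha ab\bar c}=\mathcal R_{a\bar\alpha b\bar c}$. The Bianchi identity gives $\nabla_c\mathcal R_{\alpha\bar\beta a\bar b}=\nabla_\alpha\mathcal C_{\bar\beta ca\bar b}$ and $\nabla_{\bar\alpha}\mathcal C_{\bar\beta}=\nabla_{\bar\beta}\mathcal C_{\bar\alpha}$. Suppressing normal indices and integrating by parts,

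$$
\begin{aligned}
\mathcal D&=8|\nabla_\alpha\mathcal C_{\bar\beta}|^2-8|\nabla_\alpha\mathcal C_{\bar\alpha}|^2\\
&\simeq-8\,\overline{\mathcal C_{\bar\beta}}\,\big([\nabla_\alpha,\nabla_{\bar\beta}]\mathcal C_{\bar\alpha}-[\nabla_\alpha,\nabla_{\bar\alpha}]\mathcal C_{\bar\beta}\big)=8(2G_1-G_2-2H_1+H_2).
\end{aligned}\tag{2.10}
$$

The curvature acting on the tangent index cancels between the two commutators. Its action on the normal indices produces

$$
G_1=\mathcal R_{\alpha\bar\beta b\bar a}\,\mathcal C_{\bar\alpha ac\bar d}\,\overline{\mathcal C_{\bar\beta bc\bar d}},\qquad G_2=\mathcal R_{\alpha\bar\beta a\bar b}\,\mathcal C_{\bar\alpha cd\bar a}\,\overline{\mathcal C_{\bar\beta cd\bar b}},
$$

and $H_{1,2}$, which are obtained from $G_{1,2}$ by $\mathcal R_{\alpha\bar\beta}\to\delta_{\alpha\beta}\rho$.

Decomposing (1.4) into holomorphic types gives

$$
\begin{gathered}
{\rm tr}_N\mathsf{MC}=2G_1,\qquad {\rm tr}_N\mathsf{FC}=2(G_1-G_2),\\
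{\rm tr}_N\mathsf F\tilde{\mathsf C}=4G_1,\qquad {\rm tr}_N\mathsf M\tilde{\mathsf C}=4G_1+{\rm tr}_N\mathsf U\tilde{\mathsf C},\\
\hat R_{ab}\mathsf C_{\alpha a,\alpha b}=2(H_1+H_2),\qquad \hat R_{ab}\tilde{\mathsf C}_{\alpha a,\alpha b}=4H_1 .
\end{gathered}\tag{2.11}
$$

Hence $\mathcal D+\mathcal P_2\simeq0$, and $L_6$ obeys (2.7). We also find a second invariant that vanishes on holomorphic branes,

$$
Z_2={\rm tr}_N(2\mathsf{MC}-\mathsf F\tilde{\mathsf C}).\tag{2.12}
$$

Appendix B shows that any cubic invariant whose integral vanishes on all holomorphic branes is a combination of $Z_1$ and $Z_2$. Therefore

$$
L\simeq L_6+k_1Z_1+k_2Z_2\tag{2.13}
$$

for two numbers $k_1$ and $k_2$.

## 3. The two remaining coefficients

To find $k_1$ and $k_2$ we use backgrounds with a torus of isometries, whose metric is $(e^h)_{ij}$. At linear order $R_{i\mu j\nu}=-\frac12\nabla_\mu\nabla_\nu h_{ij}$. Each factor of $h$ in $t_8t_8R^4$ thus puts one torus index on each $t_8$. Since $t_8$ is built from the metric, the quartic bulk vertex is even in $h$.

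### 3.1 T-duality

It follows that the uncorrected Buscher rule $h\to-h$, at fixed lower-dimensional dilaton, maps solutions of (2.1) to solutions through third order in $h$. The DBI action is invariant when Neumann and Dirichlet conditions on the torus are exchanged at the same time. So $\int L$ must be invariant to this order. This is the type of constraint used at order $\alpha'^2$ in [4].

Take

$$
ds^2=dx^\mu dx^\mu+\sum_{j=1}^3e^{2\epsilon_j\sigma(x)}dy_j^2,\qquad \epsilon_j=e^{2\pi ij/3},\tag{3.1}
$$

with $\sigma$ harmonic and $\partial_a\sigma=0$ on $Y$. Complex metrics are admissible because we are testing a polynomial identity. The metric is Ricci-flat since $\sum\epsilon_j=\sum\epsilon_j^2=0$. The brane is totally geodesic whether or not it wraps the torus.

Let $\Delta$ and $\partial$ denote the flat Laplacian and gradient along the brane, write $\sigma_{\mu\nu}=\partial_\mu\partial_\nu\sigma$, and define

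$$
\mathfrak a=(\Delta\sigma)^3,\quad \mathfrak b=\Delta\sigma\,\sigma_{\alpha\beta}\sigma_{\alpha\beta},\quad \mathfrak c=\sigma_{\alpha\beta}\sigma_{\beta\gamma}\sigma_{\gamma\alpha},\quad \mathfrak n=\sigma_{ab}\sigma_{bc}\sigma_{ca}.
$$

They obey $\mathfrak a-3\mathfrak b+2\mathfrak c\simeq0$. Since $\epsilon_j^3=1$, the three circles contribute equally at cubic order, and we list the contribution of one.

For a wrapped circle, $\hat R_{yy}=-\Delta\sigma$ and $\nabla_y\hat R_{y\alpha}=\Delta\sigma\,\partial_\alpha\sigma$. The contracted Bianchi identity then gives

$$
\mathcal D=2(\partial\Delta\sigma)^2+8\Delta\sigma\;\partial\sigma\cdot\partial\Delta\sigma .
$$

For a transverse circle, $\hat R_{yy}=-\Delta\sigma-(\partial\sigma)^2$ and $\mathcal D=2(\partial\hat R_{yy})^2$. The traces are evaluated with (A.2). Up to total derivatives, the cubic terms are:

| | wrapped | transverse |
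|---|---|---|
| $\mathcal D$ | $-4\mathfrak a$ | $4\mathfrak a-8\mathfrak b$ |
| $\mathcal P_1$ | $\frac83\mathfrak a-8\mathfrak b+\frac{32}3\mathfrak c$ | $\frac83\mathfrak a$ |
| $\mathcal P_2+k_1Z_1+k_2Z_2$ | $(\frac43-k_1)\mathfrak n$ | $(\frac43-k_1)\mathfrak c$ |
| $Q$ | $-\frac23(\mathfrak c+\mathfrak n)$ | $-\frac23(\mathfrak c+\mathfrak n)$ |

T-duality reverses the sign of $\sigma$, so the sum of all eight entries must be a total derivative. That sum is

$$
\tfrac{16}3(\mathfrak a-3\mathfrak b+2\mathfrak c)-k_1(\mathfrak c+\mathfrak n).\tag{3.2}
$$

Hence $k_1=0$. The fact that the other terms form a total derivative is a check, since it relates the coefficient in (2.4) to the independent inputs (2.3) and (2.6).

### 3.2 Scattering in a plane wave

The invariant $Z_2$ needs $R_{\alpha abc}\ne0$. Let the null directions $U,V$ be tangent to the brane, and consider

$$
\begin{gathered}
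ds^2=2\,dU\,dV+A_{ab}x^ax^b\,dU^2+dx^adx^a+(e^h)_{ij}dy^idy^j,\\
h=\varepsilon_1(\xi_1\!\cdot\! x)e^{ipV}+\varepsilon_2(\xi_2\!\cdot\! x)e^{-ipV}+O(x^5),
\end{gathered}\tag{3.3}
$$

with $A$ traceless. The $O(x^5)$ terms are chosen to solve the wave equation. We keep the part of the action that is linear in each of $A$, $\xi_1$ and $\xi_2$.

Take $y^1$ tangent and $y^2,y^3,y^4$ normal. Choose $\varepsilon_{1,2}=\varepsilon'\pm\varepsilon''$, where the only non-zero entries are $\varepsilon'_{34}=\varepsilon'_{43}=\varepsilon''_{12}=\varepsilon''_{21}=1$. Then

$$
{\rm tr}\,\varepsilon_rD={\rm tr}\,\varepsilon_1\varepsilon_2=0,\qquad {\rm tr}\,\varepsilon_1D\varepsilon_2D\ne0 .
$$

The two waves therefore do not back-react at this order, and the brane at $x=0$ is totally geodesic. The bulk $R^4$ vertex does not contribute either. With two factors of $h$ it is proportional to ${\rm tr}\,\varepsilon_1\varepsilon_2$, and with three it vanishes.

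**The effective action.** The only curvature of the plane wave is $\mathsf M_{Ua,Ub}=-A_{ab}$. The tensors squared in $\mathcal D$ vanish in this background. To first order in $h$ they are built from $\Delta\partial_ah$, from $\partial_a\partial_bh$, and from the background $\hat R$ and $\mathsf F$. All of these are zero on $Y$, so $\mathcal D$ does not contribute.

Write $h=h'+h''$ according to polarization, and let $\mathcal J[h]=A_{ab}\,{\rm tr}(\partial_V\partial_ah\,\partial_V\partial_bh)$. The two parts enter as follows:

- The part $h'$ gives $\mathsf C_{Va,Vb}=\frac14{\rm tr}(\partial_V\partial_ah'\,\partial_V\partial_bh')$, so that ${\rm tr}_N\mathsf{MC}=-\frac14\mathcal J[h']$.
- The part $h''$ gives $\mathsf F_{12,Va}=-\frac12\partial_V\partial_ah_{12}$ and $\mathsf M_{12,Va}=0$, so that ${\rm tr}_N\mathsf F^2\mathsf S=-\frac18\mathcal J[h'']$ and $Z_1=-\frac14\mathcal J[h'']$.

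We have $\mathcal J[h']=-\mathcal J[h'']=4p^2\,\xi_1\!\cdot\! A\xi_2$. The density $Q$ is proportional to their sum and drops out. Thus

$$
L=(1-\tfrac12k_2)\mathcal J[h']+\mathcal J[h'']=-2k_2\,p^2\,\xi_1\!\cdot\! A\xi_2 .\tag{3.4}
$$

**The disk amplitude.** We compare (3.4) with the scattering of the three gravitons

$$
\varepsilon_1e^{ipV+ip_1\cdot x},\qquad \varepsilon_2e^{-ipV+ip_2\cdot x},\qquad \delta G_{UU}=e^{ik\cdot x},
$$

where $p_1,p_2,k$ are complex null normal vectors and $p_1\!\cdot\!p_2=0$. Put $\kappa_r=k\cdot p_r$.

No open string can be exchanged, because none of the three gravitons mixes with one. The poles in $\kappa_r$ have residues proportional to the two-point function of the first two gravitons. For our polarizations this is $st\,f(s,t)$, which equals $1$ at $s=0$. The $\alpha'^3$ term is therefore a polynomial in the momenta. Its coefficient of $p^2\kappa_1\kappa_2$ selects the Taylor components that appear in (3.3), and so is a non-zero multiple of $k_2$.

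Set $\alpha'=2$. Place the first vertex at the centre of the unit disk in the $(-1,-1)$ picture, the second at $(z,\theta)$ and the third at $(w,\vartheta)$. The ghosts and the torus superfields contribute a constant times ${\rm tr}\,\varepsilon_1D\varepsilon_2D$. The other superfields have the propagator

$$
-\delta^{\mu\nu}(\ell+\bar\ell)-D^{\mu\nu}(m+\bar m),\qquad \ell=\ln(w-z-\vartheta\theta),\quad m=\ln(1-w\bar z+\lambda\vartheta\bar\theta),
$$

where the phase $\lambda$ makes $\eta=\lambda\theta\bar\theta$ real.

Let $a=\ell+m-\ln w$ and $b=\ell-m$. Contraction with $e^{\pm ipV}$ replaces $U$ in the third vertex by a multiple of $p(a+\bar a)$. The exponentials give $|w|^{2\kappa_1}e^{\kappa_2(b+\bar b)}$. From now on $x=|z|^2$. With $D_\vartheta=\partial_\vartheta+\vartheta\partial_w$,

$$
\int d\vartheta\;D_\vartheta a\;e^{\kappa_2b}=e^{\kappa_2b_0}\Big[\partial a_0-\frac{2\kappa_2\,\eta}{1-x}\,\partial b_0\Big],\tag{3.5}
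$$

where $a_0,b_0$ are the lowest components. Multiplying by the conjugate expression and taking the coefficient of $\eta$ gives

$$
\mathcal A\propto p^2\int_0^1\frac{dx}{1-x}\,\mathcal I(x),\qquad \mathcal I(x)=\frac1{4\pi}\int_{|w|<1}e^{\kappa_1g_1}\,\nabla e^{\kappa_2g_2}\cdot\nabla\Phi .\tag{3.6}
$$

The last integral uses the flat area element, and

$$
g_1=\ln|w|^2,\qquad g_2=\ln\Big|\frac{w-z}{1-w\bar z}\Big|^2,\qquad \Phi=\ln\Big|\frac{(w-z)(1-w\bar z)}{w}\Big|^2 .
$$

As $s\to0$, the self-contraction $(1-x+\eta)^s$ also leaves a term supported at $x=1$. There the first two vertices are infinitely far apart in the hyperbolic metric, and $g_r$ decays exponentially away from vertex $r$. This term is therefore a function of $\kappa_1$ plus a function of $\kappa_2$, and it does not affect the coefficient we want.

To expand $\mathcal I$, write $e^{\kappa_1g_1}=x^{\kappa_1}+(e^{\kappa_1g_1}-x^{\kappa_1})$. The function $\Phi$ obeys Neumann conditions, and $\nabla^2\Phi=4\pi(\delta_z-\delta_0)$. The first piece thus gives $x^{\kappa_1+\kappa_2}$, by continuation from ${\rm Re}\,\kappa_2>0$.

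The second piece can be expanded under the integral. After the angular integration, with $y=|w|^2$, its $\kappa_1\kappa_2$ coefficient is

$$
\begin{aligned}
&\int_0^1dy\,\ln\frac yx\,\Big[\frac1{|y-x|}-\frac{\Theta(y-x)}{y}-\frac{x}{1-xy}\Big]\\
&\qquad=-\zeta(2)+{\rm Li}_2(1-x)+{\rm Li}_2(x)-\ln x\,\ln(1-x)=-2\ln x\,\ln(1-x).
\end{aligned}\tag{3.7}
$$

The coefficient of $p^2\kappa_1\kappa_2$ in (3.6) is then

$$
\int_0^1\frac{\ln^2x-2\ln x\,\ln(1-x)}{1-x}\,dx=2\zeta(3)-2\zeta(3)=0 .\tag{3.8}
$$

Hence $k_2=0$, which completes the derivation of (1.2).

## 4. Special Lagrangian branes and orientifold planes

### 4.1 A consistency check

The action of a special Lagrangian brane is a period of $\Upsilon$, with no $\alpha'$ corrections [16]. We have not used this fact. It is a strong test, because both the dilaton and the induced volume are corrected by (2.3).

Let $Y$ be the fixed locus of an antiholomorphic isometric involution. The complex structure identifies the normal and tangent bundles, with $\hat R_{ab}\to-\hat R_{\alpha\beta}$. Components with an odd number of normal indices vanish. So $K$, $\mathcal D$ and $\mathsf C$ are zero, and the terms containing $\hat R$ cancel between the two bundles.

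Use the operators $\mathsf A,\mathsf B$ of (A.1), built from the intrinsic curvature of $Y$. In both blocks $\mathsf F=\frac12\mathsf A+\mathsf B$. In the normal block $\mathsf M_{\alpha a,\beta b}$ is symmetric under $\alpha\leftrightarrow a$. The cyclic identity then gives $\mathsf M=\Sigma+\frac23\mathsf B$, where $\Sigma$ is a totally symmetric tensor. Therefore

$$
\begin{aligned}
({\rm tr}_T+{\rm tr}_N)\mathsf F^2\mathsf S&={\rm tr}\big(\Sigma\mathsf B^2-\tfrac13\mathsf B^3+\tfrac18\mathsf A^3\big),\\
Z_1&={\rm tr}\big(\Sigma^3-\Sigma^2\mathsf B-\tfrac23\Sigma\mathsf B^2+\tfrac8{27}\mathsf B^3\big).
\end{aligned}\tag{4.1}
$$

The ambient Kähler curvature on $Y$ is

$$
\mathcal R_{\alpha\bar\beta\gamma\bar\delta}=\Sigma_{\alpha\beta\gamma\delta}+\tfrac13(R_{\alpha\gamma\beta\delta}+R_{\alpha\delta\beta\gamma})-R_{\alpha\beta\gamma\delta}.
$$

Applying (A.2) and (2.8) to the whole space gives

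$$
3Q={\rm tr}\big[(\Sigma-\tfrac43\mathsf B)^3+(\Sigma+\tfrac23\mathsf B)^3+\mathsf A^3\big]=2Z_1+8({\rm tr}_T+{\rm tr}_N)\mathsf F^2\mathsf S .\tag{4.2}
$$

All five structures thus combine into $\mathcal P_1+\mathcal P_2=-2Q$, so that $L_6=-Q$. In units of $\zeta(3)\alpha'^3Q/16$, the dilaton contributes $-1$ to the lagrangian, the induced volume $+2$, and $L_6$ contributes $-1$. The correction cancels at every point of $Y$.

### 4.2 Orientifold planes

An O-plane is the fixed locus of an isometry. It is always totally geodesic and has $\mathsf C=\tilde{\mathsf C}=0$, so our method determines its entire gravitational action at this order.

For waves that are even under the reflection, the disk amplitude contains $f(s,t)+f(s,u)$. The amplitude on the projective plane [17], normalized to the same tension, contains $-f(t,u)$ with the same kinematic factor. Their expansions are

$$
\begin{aligned}
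f(s,t)+f(s,u)&=-\frac1{tu}-2\zeta(2)+\zeta(3)s+\dots,\\
-f(t,u)&=-\frac1{tu}+\zeta(2)+\zeta(3)s+\dots
\end{aligned}\tag{4.3}
$$

The central charge of a holomorphic O-plane [11] is (2.6) with the ratio of Gamma functions replaced by

$$
\prod_i\frac{\Gamma(1+\frac12x_i)\Gamma(1-\frac12x_i)}{\Gamma(1-x_i)}\;\prod_a\frac{\Gamma(1+y_a)}{\Gamma(1+\frac12y_a)\Gamma(1-\frac12y_a)} .\tag{4.4}
$$

In both (4.3) and (4.4), the $\zeta(2)$ term is $-\frac12$ times that of a D-brane and the $\zeta(3)$ term is unchanged. Appendix B and section 3.1 apply equally to reflection-symmetric data, and $Z_2$ is absent. We conclude that

$$
\mathcal L^{Op}=T_{Op}\,e^{-\phi}\sqrt g\,\Big[1+\frac{\zeta(2)\alpha'^2}{16}K(R,R)+\frac{\zeta(3)\alpha'^3}{16}L_6+O(\alpha'^4)\Big].\tag{4.5}
$$

Suppose that coincident D-branes cancel the tension of an O-plane, as in type I theory. Then the $\alpha'^2$ couplings add up, while the $\alpha'^3$ couplings cancel.

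## 5. Comments and discussion

Although a BPS formula entered its derivation, (1.2) applies to branes that have no central charge. For example, take a brane on the horizon sphere, of radius $r$, of the four-dimensional Euclidean Schwarzschild metric. The sectional curvature is $1/r^2$ in the tangent and normal planes and $-1/2r^2$ in the mixed planes. This gives $K=4/r^4$ and $L_6=6/r^6$. The DBI action, evaluated in the corrected background, is multiplied by

$$
1-\frac{\zeta(2)\alpha'^2}{2r^4}+\frac{3\zeta(3)\alpha'^3}{8r^6}+\dots
$$

For D-branes with second fundamental form $\Omega\neq0$ our result is only partial. At order $\alpha'^2$ the action is $K(R+\varpi,R+\varpi)$ [1, 2], where

$$
\varpi_{\alpha\beta\gamma\delta}=2\Omega^a_{\alpha[\gamma}\Omega^a_{\delta]\beta},\quad \varpi_{\alpha\beta ab}=2\Omega^{[a}_{\alpha\gamma}\Omega^{b]}_{\beta\gamma},\quad \hat\varpi_{\alpha\beta}=-\Omega^a_{\alpha\gamma}\Omega^a_{\beta\gamma},\quad \hat\varpi_{ab}=\Omega^a_{\alpha\beta}\Omega^b_{\alpha\beta}.
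$$

The two open-string amplitudes that were matched in [1] can be matched at the next order too. Relative to their DBI values, the amplitudes for one graviton with two scalars, and for four scalars, are [6]

$$
\begin{aligned}
\frac{\Gamma(1+s)}{\Gamma(1+s/2)^2}&=1+\tfrac14\zeta(2)s^2-\tfrac14\zeta(3)s^3+\dots,\\
\prod_{i=1}^3\Gamma(1+s_i)\frac{\sin(\pi s_i/2)}{\pi s_i/2}&=1+\sum_i\big(\tfrac14\zeta(2)s_i^2-\tfrac13\zeta(3)s_i^3\big)+\dots
\end{aligned}
$$

Here $s$ and $s_i$ are $\alpha'$ times the squared momentum of a pair of scalars. Substituting plane waves shows that channel $i$ of $K(\varpi,\varpi)$ is proportional to $s_i^2$ times the DBI amplitude. Both $\zeta(3)$ terms are therefore reproduced by

$$
L_6\ \to\ L_6+4K(\nabla_\alpha R,\nabla_\alpha\varpi)+\tfrac83K(\nabla_\alpha\varpi,\nabla_\alpha\varpi).\tag{5.1}
$$

We have not determined the $\Omega$-dependent terms that these amplitudes miss, such as $R^2\Omega^2$ and $\Omega^6$.

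Finally, consider the D3-brane. On the Ricci-flat product geometries for which the D-instanton sum was obtained in [1], one finds $L_6=-15Q$, which vanishes in four dimensions. The new couplings thus appear only when the geometry is not such a product. The cancellation in section 4.1 ties them to the bulk $R^4$ term. This suggests that on reflection-symmetric backgrounds their coefficient is completed by the same modular function, but we have not derived this.

## Appendix A. The geometry of totally geodesic submanifolds

Our convention is $[\nabla_\mu,\nabla_\nu]v_\rho=R_{\rho\sigma\mu\nu}v_\sigma$, so that spheres have $R_{\mu\nu\mu\nu}>0$.

When $\Omega=0$, tangential derivatives commute with the projections on the tangent and normal bundles $T$ and $N$. The curvatures of these bundles are $R_{\alpha\beta\gamma\delta}$ and $R_{\alpha\beta ab}$, and the Codazzi equation gives $R_{\alpha\beta\gamma a}=0$. In particular $\hat R_{\alpha a}=0$, and $\mathsf M$ and $\mathsf F$ are block diagonal. Ricci flatness gives $R_{c\mu c\nu}=-\hat R_{\mu\nu}$.

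Any curvature tensor defines operators on antisymmetric and on symmetric two-tensors,

$$
\mathsf A_{\alpha\gamma,\beta\delta}=R_{\alpha\gamma\beta\delta},\qquad \mathsf B_{\alpha\gamma,\beta\delta}=\tfrac12(R_{\alpha\beta\gamma\delta}+R_{\alpha\delta\gamma\beta}).\tag{A.1}
$$

In the tangent block $\mathsf M=\mathsf A$, and the cyclic identity gives $\mathsf F=\frac12\mathsf A+\mathsf B$. Hence

$$
{\rm tr}_T\,\mathsf F^2\mathsf S=\tfrac3{16}{\rm tr}\,\mathsf A^3-\tfrac12{\rm tr}\,\mathsf B^3=\tfrac14{\rm tr}_T(\mathsf M^3-2\mathsf F^3).\tag{A.2}
$$

With all indices running over the ambient space, this expression equals $3Q$. For the curvature $R_{y\alpha y\beta}=-\sigma_{\alpha\beta}$ of section 3.1 one has ${\rm tr}\,\mathsf A^3=-8\mathfrak c$ and ${\rm tr}\,\mathsf B^3=\mathfrak c$.

**Free data.** Expand the metric in powers of the normal Fermi coordinates, in large codimension. At each order, the Einstein equations act on the new Taylor coefficients through the flat Laplace, Maxwell and linearized Einstein operators of the normal space. The contracted Bianchi identity supplies the conservation laws needed to solve them.

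The equations thus fix the traces over normal indices and leave the traceless parts arbitrary. The independent data on $Y$ are its metric, the normal connection, and a set of unconstrained tensors that are traceless in their normal indices. We call these the free tensors. Since $\Omega=0$, each has dimension at least two.

**Holomorphic data.** Let $Y$ be compact Kähler, and let $N$ be a holomorphic bundle with $\det N=K_Y$. The total space of $N$ has a holomorphic volume form $\Upsilon$. Rescale a hermitian metric on $N$ so that $\det G=|\Upsilon|^2$ on the zero section.

The Monge–Ampère equation can then be solved order by order in the fibre coordinates $w$, by inverting the fibre Laplacian. The harmonic terms of the Kähler potential of degree at least two in $(w,\bar w)$ are arbitrary. With no linear terms, the zero section is totally geodesic.

## Appendix B. The systematics of six-derivative terms

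### B.1 Reduction to cubic invariants

The difference $L-\mathcal D$ is a polynomial in the curvatures of $T$ and $N$, the free tensors, and their tangential derivatives. A linear term cannot contain a free tensor, since its normal indices would have to be traced. The other linear terms are total derivatives.

By (2.5), the quadratic part integrates to zero at second order around flat space. In the terms that contain a free tensor, integrate by parts to remove the derivatives from it. Since this tensor is arbitrary, its coefficient (symmetrized, if both factors are free tensors) vanishes at linear order. These terms are therefore equivalent to cubic ones.

Up to cubic terms, the Bianchi identities reduce what remains to $(\nabla_\alpha\hat R_{\beta\gamma})^2$, $(\nabla_\alpha\hat R_{\beta\beta})^2$ and $(\nabla_\alpha R_{\alpha\beta ab})^2$. Their integrals are independent at quadratic order, so their coefficients vanish. By dimension, the cubic remainder contains no derivatives.

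### B.2 Restriction to holomorphic branes

Draw a cubic invariant as a graph with three vertices and lines of type T or N. By Ricci flatness all self-contractions can be taken to be of type T. No vertex has exactly one N index.

On a holomorphic brane the invariant becomes a sum of oriented graphs, with two lines entering and two leaving each vertex. Different patterns of T and N lines give different oriented graphs, so we can treat one pattern at a time.

**Graphs with a self-contraction.** There are 22 invariants of this kind. Eight contain the scalar $\hat R_{\alpha\alpha}$. Of the rest, nine, three and two contain respectively one, two and three factors of $\hat R_{\mu\nu}$. None vanishes on holomorphic branes.

A pattern has more than one invariant only when it contains the traced or partly traced pair $\{\mathsf F^2,\mathsf S^2\}$ in the normal block, or the pair in the last line of (2.11). In the first case only $\mathsf S^2$ contains $\mathsf U$. In the second case only $\mathsf C$ gives $H_2$. So all 22 stay independent.

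**Graphs without a self-contraction.** Each pair of vertices is joined by a double line of type TT, NN or TN. Types TT and TN cannot both occur. The symmetries of the Riemann tensor leave two choices at each vertex: it is antisymmetric in both double lines, or symmetric in both. A line of type TT or NN forces the same choice at its two ends. There are three cases.

- The five patterns with at most one TN line have two invariants each. Only the symmetric one contains the graph in which all six lines circulate in the same direction, so the two are independent.
- The pattern (TN, TN, NN) has the four invariants in the first two lines of (2.11). The only relation among them is $Z_2=0$.
- The pattern (TN, TN, TN) has the four invariants (2.8). The only relation among them is $Z_1=0$.

This makes $22+18=40$ invariants, and the map to oriented graphs has kernel spanned by $Z_1$ and $Z_2$.

### B.3 From integrals to integrands

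It remains to show that a combination $P$ of oriented graphs is zero if $\int_YP=0$ for all the holomorphic data of appendix A. The argument is in the spirit of Gilkey's characterization of Chern forms [18].

Take $Y$ to be a torus of large dimension. Perturb the flat Kähler potential by three waves

$$
e^{i(p_r\cdot z+\bar p_r\cdot\bar z)}\,(q_r\!\cdot\! w)^{m_r}(\tilde q_r\!\cdot\!\bar w)^{\tilde m_r},\qquad q_r\!\cdot\!\tilde q_r=0,\quad m_r+\tilde m_r\ne1 .
$$

Solve the linearized Monge–Ampère equation for each wave by adding terms in one extra normal coordinate, using a different coordinate for each $r$. These additions cannot be contracted between different vertices, and so they drop out of the trilinear part of $P$.

In this trilinear part, a T line from $r$ to $s$ gives $x_{rs}=p_r\!\cdot\!\bar p_s$, and an N line gives $q_r\!\cdot\!\tilde q_s$. Distinct graphs give distinct monomials. The resulting polynomial vanishes for all lattice momenta that sum to zero. It therefore vanishes for independent complex $p_r,\bar p_r$ with $\sum p_r=\sum\bar p_r=0$.

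The polynomial is homogeneous in each $p_r$ and each $\bar p_r$ separately. Hence it vanishes whenever the $3\times3$ matrix $x_{rs}$ is singular, and so it is divisible by $\det x$.

In the quotient, one line enters and one leaves each vertex. Both have the same type, because no vertex has exactly one N index. The factor $\det x$ is the signed contraction produced by the wedge product with $\omega^{n-3}$. Thus $P$ is a combination of the densities of

$$
c_1^3,\qquad c_1\sum x_i^2,\qquad \sum x_i^3,\qquad c_1\sum y_a^2,\qquad \sum y_a^3,\tag{B.1}
$$

where $c_1=c_1(Y)$.

These five numbers are independent. To see this, take $N=K_Y\oplus E\oplus E\oplus E^{-2}$ for a line bundle $E$ with first Chern class $e$. Then

$$
\sum y_a^2=c_1^2+6e^2,\qquad \sum y_a^3=-c_1^3-6e^3 .
$$

Varying $e$ on $\mathbb P^3$ shows that the last two coefficients vanish. The first three are separated by the spin manifolds $\mathbb P^3$, $(\mathbb P^1)^3$ and $\mathbb P^1\times K3$. Their Chern numbers $(c_1^3,c_1c_2,c_3)$ are $(64,24,4)$, $(48,24,8)$ and $(0,48,48)$, which are linearly independent. Hence $P=0$, and together with B.1 and B.2 this establishes (2.13).
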